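# A local limit theorem for the order of a random permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotic formula for the proportion of permutations in $S_n$ of order exactly $m$. It holds on a set of integers $m$ containing the orders of almost all permutations, so it determines the law of the order up to $o(1)$ in total variation. The formula is an Euler product times a correction built from Legendre polynomials. We also show that the order carries asymptotically no information about the sign of a permutation, and that it determines $\log n$ to precision $\sqrt{\log n/\log\log n}$ and no better.

## 1. Introduction

Let $\pi_n$ be uniform in $S_n$ and put $p_n(m)=\mathbb P(\operatorname{ord}\pi_n=m)$. The proportion of solutions of $g^m=1$ in $S_n$ is $\sum_{d\mid m}p_n(d)$. Chowla, Herstein and Scott [5] asked for its asymptotic behaviour in 1952. The main known results on these two quantities are as follows.

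* Moser and Wyman [9] and Wilf [14] found asymptotic formulas for fixed $m$.
* Warlimont [13] treated $m=n$. Niemeyer and Praeger [10] gave asymptotic formulas or upper bounds for $n\le m=O(n)$.
* Following Acan, Burnette, Eberhard, Schmutz and Thomas [1], Beker [4] proved that $\max_m p_n(m)\sim 1/n$ and found the maximiser. He also determined the Rényi entropies of the order, including the Shannon entropy $(\frac12+o(1))\log^2n$.
* Erdős and Turán [6] proved that $\log\operatorname{ord}\pi_n$ is asymptotically normal with mean $\frac12\log^2n$ and variance $\frac13\log^3n$. Refinements such as [3, 12] estimate the probability that this logarithm lies in an interval.

By the Erdős–Turán law, the values of $m$ covered by the formulas in the first three items have total probability $o(1)$. As [1] puts it, "a general understanding of $\mathbb P(\operatorname{ord}\pi=m)$ is lacking". To my knowledge, no asymptotic formula has been known for the orders that typical permutations have. This paper gives one.

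### Results

Throughout, $p$ denotes a prime and $q$ a prime power. Put
$$L=\log n,\qquad \ell=\log L,\qquad x_q=\frac{\log q}{L},\qquad \alpha_p=\frac{(1-x_p)_+}{p}.$$
For $t\ge0$ let
$$Q_t(m)=\prod_{p\nmid m}e^{-t\alpha_p}\prod_{p^r\| m}\left(e^{-t\alpha_p/p^{r}}-e^{-t\alpha_p/p^{r-1}}\right).$$
This is a probability distribution on the positive integers under which the exponents of different primes are independent. It is a model for the order of a permutation with $t$ cycles. We estimate the number of cycles from the order by
$$\kappa=\kappa(m)=\frac{\#\{p\mid m:\ p>L^3\}}{\Lambda},\qquad \Lambda=\sum_{p>L^3}\alpha_p\sim\ell .$$

To describe the dependence between primes, let $P_j$ be the Legendre polynomials. For $j\ge1$ put
$$\lambda_j=\frac{(-1)^j}{j(j+1)},\qquad c_j=\sqrt{\frac{2j+1}{j(j+1)}},\qquad \psi_j(x)=2c_j\,xP_j'(1-2x),$$
$$\xi_j(m)=\frac1{\sqrt L}\Big(\sum_{p\mid m}\psi_j(x_p)-c_j\kappa(m)\Big),$$
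$$g_j(z)=\frac1{\sqrt{1+\lambda_j}}\exp\Big(\frac{\lambda_jz^2}{2(1+\lambda_j)}\Big),\qquad G(m)=\prod_{1\le j\le\ell}g_j(\xi_j(m)).$$

**Theorem 1 (local Erdős–Turán law).** *There are sets $\mathcal M_n$ with $\mathbb P(\operatorname{ord}\pi_n\in\mathcal M_n)\to1$ such that, uniformly for $m\in\mathcal M_n$,*
$$p_n(m)=(1+o(1))\,\frac{Q_{\kappa}(m)\,G(m)}{\sqrt{\log\log n}}\,\exp\Big(-\frac{(\kappa-\log n)^2}{2\log n}\Big).$$
*On these sets one also has $p_n(m)=m^{-1}n^{(1+o(1))(\log\log n)^2}$.*

The next theorem reduces every almost-sure question about the order to one about independent random variables. Let $\overline Q=\sum_{k\ge0}e^{-L}\frac{L^k}{k!}Q_k$.

**Theorem 2.** *For any sets $\mathcal S_n\subseteq\mathbb N$, we have $\mathbb P(\operatorname{ord}\pi_n\in\mathcal S_n)\to0$ if and only if $\overline Q(\mathcal S_n)\to0$.*

**Theorem 3.** *(a) The orders of a uniform even permutation and a uniform odd permutation of degree $n$ are at total variation distance $o(1)$. Hence Theorems 1 and 2 also hold for $A_n$.*

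*(b) Let $n'\le n$ and $\Delta=\log(n/n')$. Then*
$$d_{TV}(\operatorname{ord}\pi_n,\operatorname{ord}\pi_{n'})\to\begin{cases}0&\text{if }\Delta\sqrt{\ell/L}\to0,\\ 1&\text{if }\Delta\sqrt{\ell/L}\to\infty.\end{cases}$$

For example, the order of one random element asymptotically cannot distinguish $A_n$ from $S_{2n}$.

The sets $\mathcal M_n$ are not described explicitly, and we make no claim about atypical orders such as $m=O(n)$. The behaviour there is quite different: for prime $n$ we have $p_n(n)=1/n$ but $p_{n-1}(n)=0$.

### Method

The first difficulty is that the cycle lengths must sum to exactly $n$. In Section 3 we permute prime factors among the cycles. This preserves the order but makes the total length locally equidistributed. The use of the Turán–Kubilius inequality to extract a prime factor is in the spirit of Daboussi and Kátai [8].

The second difficulty is that the primes dividing a single cycle length are correlated. In Sections 4 and 5 we show that only pair correlations survive, and we diagonalise them. We use signed Poisson approximations of Herrmann–Kornya–Presman type and Charlier expansions; see [11, 15]. We identify the limiting density by matching second moments, as in Janson's work on contiguity [7].

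## 2. Preliminaries

We use the prime number theorem, Mertens' estimates, and the Brun–Titchmarsh and Turán–Kubilius inequalities. We assume $n$ is large. "Whp" means with probability $1-o(1)$, and $O_P,o_P$ denote bounds in probability. Put $H_y=\sum_{d\le y}1/d$ and $e(\theta)=e^{2\pi i\theta}$.

For a signed measure $\nu$ let $|\nu|_{TV}=\sum_x|\nu(x)|$, and write $\nu\approx\nu'$ if $|\nu-\nu'|_{TV}\to0$. For two vectors of independent Poisson variables with means $(u_i)$ and $(v_i)$, the Hellinger bound gives
$$d_{TV}^2\le\sum_i(\sqrt{u_i}-\sqrt{v_i})^2\le\sum_i\frac{(u_i-v_i)^2}{u_i}.\tag{1}$$

In the *Poisson model* there are $Z_d$ cycles of length $d$ for each $d\le n$, where the $Z_d$ are independent Poisson variables of mean $1/d$. Let $T=\sum dZ_d$. By Cauchy's formula, for each $n'\le n$ we have $\mathbb P(T=n')=e^{-H_n}\asymp1/n$, and conditioning on $T=n'$ gives the cycle type of $\pi_{n'}$. We also use the following result of Arratia and Tavaré [2, Theorem 2].

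**(AT)** If $y=o(n)$, the counts of cycles of lengths $d\le y$ in $\pi_n$ are at total variation distance $o(1)$ from $(Z_d)_{d\le y}$.

Set
$$w=L^{1/3},\qquad h=\lfloor n/\ell\rfloor,\qquad b=\lfloor n/\ell^2\rfloor,\qquad H=H_b=L+O(\log\ell).$$
Since $\sum_{y<q\le ey}1/q\ll1/\log y$ for $y\ge2$, we have
$$\sum_{q\le b}\frac{H}{qH_{b/q}}\ll\ell,\qquad \sum_{b<q\le n}\frac{H_{n/q}}q=o(1).\tag{2}$$

Let $\mathcal Q$ be the set of prime powers in $(w,b]$, and put $\chi(d)=(1_{q\|d})_{q\in\mathcal Q}$. For a collection of cycles, let $K$ be their number and let $X$ be the sum of $\chi(d)$ over their lengths $d$. Put $m(X)=\operatorname{lcm}\{q:X_q>0\}$. Then
$$\operatorname{ord}\pi_n=m(X(\pi_n))\quad\text{whp}.\tag{3}$$
Indeed, by (2), whp no cycle length is divisible by a prime power exceeding $b$. Also, each $p\le w$ has a power $q\in(w,w^2]$, and $\sum_{d\le b,\ q\|d}1/d\gg L^{1/3}$. So by (AT), whp $X_q>0$ for all these $q$, and the prime powers up to $w$ are irrelevant.

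## 3. Removing the constraint on the total length

**Proposition 4.** *There is an absolute constant $M\in\mathbb N$ such that, uniformly for $n'\in(n-h,n]$ with $n'\equiv n\pmod M$, the laws of $(X,K)$ for $\pi_n$ and $\pi_{n'}$ are at distance $o(1)$. The same set $\mathcal Q$ is used for both.*

*Proof.* **Step 1: marking cycles.** For integers $v\in[2\ell,\sqrt L]$, let $\mathcal P_v$ be the set of primes in $(e^v,e^{v+1}]$. Put $W_v=\sum_{p\in\mathcal P_v}1/p\asymp1/v$ and $W=\sum_vW_v\asymp\ell$. Call an integer *regular* if it has at most $2W-1$ distinct prime factors in $\bigcup_v\mathcal P_v$. By Turán–Kubilius, only $O(y/W)$ integers up to $y$ are irregular when $y\ge n^{1/3}$.

Let $i_0=\lfloor\frac15\log\ell\rfloor$. For integers $i\in[i_0,L/2]$ put $A_{i,v}=ne^{-i-v-2}\ge n^{1/3}$. The *box* $(i,v)$ consists of the pairs $(a,p)$ with $a\in(A_{i,v},eA_{i,v}]$ regular and $p\in\mathcal P_v$. The boxes are disjoint, and an integer $d$ has at most $2W$ representations $d=ap$ with $(a,p)$ in a box.

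Independently for each cycle, choose each such representation of its length as its *mark* with probability $1/(2W)$. With the remaining probability leave the cycle unmarked.

In the Poisson model the marks form a Poisson process of intensity $1/(2Wap)$, independent of the unmarked cycles. The box counts $N_{i,v}$ are independent Poisson variables of mean $(1+o(1))W_v/(2W)$. Label the marks in each box in random order, and write $(a_s,p_s)$ for the mark with label $s$. Given the box counts, all the $a_s$ and $p_s$ are independent, and the law of $p_s$ depends only on $v$.

Let $\mathcal A$ be the event that
$$N_v:=\sum_iN_{i,v}\ge L^{1/3}\ \text{ for all }v,\qquad \sum_{i\le t}\sum_vN_{i,v}\ge \frac t{10}\ \text{ for all integers }t\in[2i_0,L].$$
The respective means are $\gg\sqrt L/\ell$ and at least $(\frac14-o(1))t$. Poisson tail bounds show that $\mathcal A$ holds whp.

Define $X^*$ like $X$, but with each marked cycle contributing $\chi(a)+\chi(p)$. Then $X^*=X$ unless some mark has $p\mid a$. The expected number of such marks is at most $H_n\sum_{p>L^2}p^{-2}=o(1)$.

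Marked cycles have length at most $ne^{-i_0}=o(n)$. So by (AT), both $\mathcal A$ and $X=X^*$ still hold whp after conditioning on $T=n$ or on $T=n'$.

Let $\mathcal F$ be generated by the unmarked cycles, the box counts, the list $(a_s)$, and the multiset of the primes $p_s$. Then $\mathcal A$, $X^*$ and $K$ are $\mathcal F$-measurable. We shall bound
$$F(\theta)=\mathbb E[e(\theta T)\mid\mathcal F].$$

**Step 2: one mark.** Let $R$ be a large constant integer, and let $\rho(\theta)$ be the distance from $\theta$ to the nearest rational with denominator at most $R$. Let $(a,p)$ be a random mark in the box $(i,v)$, and put $u(\beta)=\mathbb E\,e(\beta a)$. We claim that if $e^i\le n\rho(\theta)/(eR)^2$, then for every fixed $p'\in\mathcal P_v$,
$$\mathbb E_p\,|u(\theta(p-p'))|\le\eta:=C_0R^{-1/2},\tag{4}$$
where $C_0$ is absolute.

Write $A=A_{i,v}$, and let $\|\beta\|$ be the distance from $\beta$ to the nearest integer. Partial summation gives $|u(\beta)|\ll1/W+1/(A\|\beta\|)$. So it suffices to show that $\|\theta(p-p')\|\le R/A$ has probability $O(R^{-1/2})$. The event $p=p'$ has probability $o(1)$.

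Suppose that $g,g'$ are nonzero integers of size at most $e^{v+1}$, and that $|\theta g-r|,|\theta g'-r'|\le R/A$ for integers $r,r'$. Then $|rg'-r'g|\le2Re^{v+1}/A<1$. Thus all such fractions $r/g$ are equal. Let $d$ be their reduced denominator.

* If $d>R$, the event forces $p\equiv p'\pmod d$. This has probability $O(R^{-1/2})$, by Brun–Titchmarsh if $d\le e^{v/2}$ and by counting all integers in the class otherwise.
* If $d\le R$, the event forces $|p-p'|\le R/(A\rho(\theta))\le e^v/R$. This has probability $O(1/R)$ by Brun–Titchmarsh.

This proves (4). Fix $R$ so that $e\sqrt\eta\le e^{-60}$, and put $M=R!$.

**Step 3: all marks.** Let $t=\lfloor\log(n\rho(\theta)/(eR)^2)\rfloor$, so that $t\le L$, and suppose $t\ge2i_0$. Condition on box counts satisfying $\mathcal A$. Let $I_v$ be the set of labels in boxes $(i,v)$ with $i\le t$.

Given $\mathcal F$, an independent copy of $T$ is obtained by permuting the $N_v$ primes belonging to each $v$ by an independent uniform permutation $\sigma$. Averaging first over the $a_s$ gives
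$$\mathbb E|F(\theta)|^2\le\prod_v\mathbb E\prod_{s\in I_v}\big|u_s\big(\theta(p_s-p_{\sigma(s)})\big)\big|.$$

Fix $v$ and $\sigma$, and let $f$ be the number of fixed points of $\sigma$ in $I_v$. The other edges $s\to\sigma(s)$ with $s\in I_v$ form disjoint paths and cycles. Drop the factor of one edge in each cycle, which keeps at least half of the edges. Now integrate out the $p_s$ along each path, starting from its initial vertex. By (4), the expectation is at most $\eta^{(|I_v|-f)/2}$.

For $z=\eta^{-1/2}$ we have
$$\mathbb E_\sigma z^{f}=\sum_r\binom{|I_v|}{r}\frac{(z-1)^r}{N_v(N_v-1)\cdots(N_v-r+1)}\le e^{z|I_v|/N_v}\le e^{|I_v|}.$$
Hence $\mathbb E|F(\theta)|^2\le(e\sqrt\eta)^{t/10}\le e^{-6t}$. Removing the conditioning, we obtain a constant $C_1$ such that
$$\mathbb E\,1_{\mathcal A}|F(\theta)|\ll(n\rho(\theta))^{-3}\qquad\text{whenever }n\rho(\theta)\ge C_1e^{2i_0}.$$

**Step 4: inversion.** Since $M\mid n-n'$, we have $|e(-n\theta)-e(-n'\theta)|\le2\pi h\rho(\theta)$. So for each $\mathcal S\in\mathcal F$,
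$$|\mathbb P(\mathcal S\cap\mathcal A,\,T=n)-\mathbb P(\mathcal S\cap\mathcal A,\,T=n')|\ll h\int_0^1\rho(\theta)\,\mathbb E\,1_{\mathcal A}|F(\theta)|\,d\theta\ll\frac{he^{4i_0}}{n^2}\ll\frac{\ell^{-1/5}}n.$$
Divide by $\mathbb P(T=n)=\mathbb P(T=n')\asymp1/n$, and let $\mathcal S$ range over events determined by $(X^*,K)$. ∎

**Proposition 5.** *Let $\pi$ be uniform on $S_n$ or on either coset of $A_n$. Then $X(\pi)$ is at distance $o(1)$ from a sum $X^0+Y$ of independent vectors. Here $X^0=\sum_{d\le b}Z_d\chi(d)$, and $Y$ is $\sum_{b<d\le n}Z_d\chi(d)$ conditioned on an event $E$ that depends only on $(Z_d)_{d>b}$ and has probability $\gg1/\ell$.*

*Proof.* It suffices to treat a coset, given by $K\equiv\epsilon\pmod2$. Let $I=(n-h,n]$ and put
$$E_1=\{T\in I\},\qquad E_2=\{T\equiv n\ (\mathrm{mod}\ M),\ K\equiv\epsilon\ (\mathrm{mod}\ 2)\}.$$
Averaging Proposition 4 over $n'$ shows that $X(\pi)$ is at distance $o(1)$ from the Poisson-model vector $X$ conditioned on $E_1\cap E_2$. This event has probability $\asymp1/\ell$.

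Let $T_1=\sum_{d>b}dZ_d$, $T_0=T-T_1$ and $E=\{T_1\in I\}$. We have $\mathbb ET_0=b$ and
$$t\,\mathbb P(T_1=t)=\sum_{b<d\le n}\mathbb P(T_1=t-d)\le1.$$
On $E\triangle E_1$, the variable $T_1$ is within $T_0$ of an endpoint of $I$. Therefore
$$\mathbb P(E\triangle E_1)\ll\mathbb P(T_0>n/4)+\mathbb ET_0/n\ll\ell^{-2},$$
and we may replace $E_1$ by $E$.

Cycles of length at most $w$ affect neither $X$ nor $E$. Their total length modulo $M$ and their number modulo $2$ are jointly asymptotically uniform. Indeed, if $z^M=1$, $\delta=\pm1$ and $(z,\delta)\ne(1,1)$, then
$$\Big|\mathbb E\prod_{d\le w}(\delta z^d)^{Z_d}\Big|=\exp\Big(-\sum_{d\le w}\frac{1-\operatorname{Re}\delta z^d}{d}\Big)\to0,$$
because $\delta z^d\neq1$ for at least one of any two consecutive $d$. So $\mathbb P(E_2\mid (Z_d)_{d>w})=1/(2M)+o(1)$ uniformly, and the condition $E_2$ can be dropped. ∎

## 4. The correlations within one cycle

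Let $N$ have the law $\mathbb P(N=d)=1/(Hd)$ for $d\le b$. For $q=p^r\le b$ put $\mu_q=\mathbb P(q\|N)$. Then
$$\Big(1-\frac1p\Big)\frac{H_{b/q}}{qH}\le\mu_q\le\frac{H_{b/q}}{qH}.\tag{5}$$
In particular $\sum_{q\le b}\mu_q\le\ell+O(1)$. For $f\in\mathbb C^{\mathcal Q}$ write $\mu(f)=\sum_{q\in\mathcal Q}\mu_qf_q$. We regard $\psi_j$ as the function $q\mapsto\psi_j(x_q)$ on $\mathcal Q$.

### A family of norms

Identify a signed measure $\nu$ on $\mathbb N_0^{\mathcal Q}$ with its generating function $\sum_X\nu(X)\prod_q(1+f_q)^{X_q}$. Convolution then becomes multiplication. The law of independent Poisson variables with means $t\mu_q$ is $\Pi^t=e^{t\mu(f)}$.

For a power series $\Phi=\sum_\beta\Phi_\beta f^\beta$, in multi-index notation, put
$$\|\Phi\|_{(t)}^2=\sum_\beta\frac{|\Phi_\beta|^2\beta!}{(t\mu)^\beta}.$$
We need four standard properties.

**(N1)** *If $\|\Phi\|_{(t)}<\infty$, then $\Pi^t\Phi$ is a signed measure whose density with respect to $\Pi^t$ has $L^2$ norm $\|\Phi\|_{(t)}$. In particular $|\Pi^t\Phi|_{TV}\le\|\Phi\|_{(t)}$.*

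To see this, define the Charlier polynomials by $e^{-t\mu(f)}\prod(1+f_q)^{X_q}=\sum_\beta \mathrm{Ch}_\beta(X)f^\beta/\beta!$. They are orthogonal under $\Pi^t$, with squared norms $\beta!(t\mu)^\beta$. The density is $\sum_\beta\Phi_\beta \mathrm{Ch}_\beta/(t\mu)^\beta$.

**(N2)** $\|\Phi\Psi\|_{(s+t)}\le\|\Phi\|_{(s)}\|\Psi\|_{(t)}$.

Indeed, the density of the convolution is a conditional expectation of the product of the two densities.

**(N3)** *If $\Phi$ has no terms of degree below $r$ and $t\ge1$, then $\|\Phi\|_{(t)}\le t^{-r/2}\|\Phi\|_{(1)}$.*

**(N4)** *Let $B(f)=\sum\mu_q\mu_{q'}\Gamma(q,q')f_qf_{q'}$, where $\Gamma$ is a real symmetric kernel with eigenvalues $\tau_i$ on $L^2(\mu)$. If $|s\tau_i|<t$ for all $i$, then*
$$\|e^{sB/2}\|_{(t)}^2=\prod_i(1-s^2\tau_i^2/t^2)^{-1/2}.$$

Indeed, $\|\Phi\|^2_{(t)}=\mathbb E|\Phi(f)|^2$ when the $f_q$ are independent centred circular complex Gaussians of variance $1/(t\mu_q)$. So we may diagonalise $B$ and use $\sum_r\binom{2r}r(\tau/2)^{2r}=(1-\tau^2)^{-1/2}$.

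### The kernel

Let $C$ be the law of $\chi(N)$. Expanding gives
$$C\,\Pi^{-1}=1+\tfrac12B(f)+(\text{terms of degree at least }3),$$
where $B$ is the quadratic form with kernel
$$\Gamma(q,q')=1_{q\ne q'}\frac{\mathbb P(q\|N,\ q'\|N)}{\mu_q\mu_{q'}}-1.$$

**Lemma 6.** $\|C\,\Pi^{-1}\|_{(1)}\ll1$.

*Proof.* Enlarging $\mathcal Q$ to all prime powers up to $b$ can only increase the norm, and it makes $\chi$ injective on $[1,b]$. By (N1) and (5), the squared norm is then
$$\mathbb E\,\frac{\exp(\sum_q\mu_q)}{HN\prod_{q\|N}\mu_q}\ll\mathbb E\,\frac N{\varphi(N)}\prod_{q\|N}\frac H{H_{b/q}}.$$
For $q\le\sqrt b$ we have $H/H_{b/q}=1+O(x_q)$, so these factors have bounded product. At most one $q\|N$ exceeds $\sqrt b$. Since $\sum_{a\le y}1/\varphi(a)\ll H_y$, the expectation is
$$\ll1+\sum_{\sqrt b<q\le b}\frac1{\varphi(q)H_{b/q}}\sum_{a\le b/q}\frac1{\varphi(a)}\ll1.\qquad∎$$

**Lemma 7.** *Uniformly for $i,j\le\ell$,*
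$$\mu(\psi_i\psi_j)=\delta_{ij}+O(\ell^{O(1)}/L),\qquad \mu(\psi_j)=c_j+O(\ell^{O(1)}/L).\tag{6}$$
*For fixed $i,j$ we have $\langle\psi_i,\Gamma\psi_j\rangle_\mu\to\lambda_j\delta_{ij}$. Moreover*
$$\|e^{B/2}\|_{(1)}^2\to\prod_{j\ge1}(1-\lambda_j^2)^{-1/2},\qquad \|e^{sB/2}\|_{(t)}\le2\quad(t>0,\ 0\le 0.7s\le t).\tag{7}$$

*Proof.* We first diagonalise the limiting operator. On $L^2\big((0,1),\frac{1-x}x\,dx\big)$ consider the kernel
$$\Gamma_0(x,y)=\frac{(1-x-y)_+}{(1-x)(1-y)}-1=-\min\Big(1,\frac{xy}{(1-x)(1-y)}\Big).$$
It is symmetric, and it is Hilbert–Schmidt because $\Gamma_0^2\le xy/((1-x)(1-y))$. For $j\ge1$,
$$\int_0^1\Gamma_0(x,y)\,y^j\,\frac{1-y}y\,dy=\frac{(1-x)^j-1}{j(j+1)}.$$
So the operator preserves the span of $x,\dots,x^j$. Orthonormalising $x,x^2,\dots$ therefore gives a complete system of eigenfunctions with eigenvalues $\lambda_j$.

The classical identities
$$\int_{-1}^1(1-z^2)P_i'P_j'\,dz=\frac{2j(j+1)}{2j+1}\delta_{ij},\qquad\int_{-1}^1(1+z)P_j'\,dz=2$$
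show that these eigenfunctions are the $\psi_j$, and that $\int_0^1\psi_j(x)\frac{1-x}x\,dx=c_j$. The squared Hilbert–Schmidt norm is $\sum\lambda_j^2=\pi^2/3-3<0.3$.

Now let $q,q'\in\mathcal Q$ be powers of distinct primes $p,p'$. Summing the harmonic series gives
$$\mu_q=\frac{1-1/p}{q}\big(1-x_q+O(\ell/L)\big),\tag{8}$$
$$\mathbb P(q\|N,\ q'\|N)=\frac{(1-1/p)(1-1/p')}{qq'}\big((1-x_q-x_{q'})_++O(\ell/L)\big).$$
By (8), Mertens' estimate $\sum_{p\le y}(\log p)/p=\log y+O(1)$ and partial summation, every $g\in C^1[0,1]$ satisfies
$$\sum_{q\in\mathcal Q}\mu_qx_qg(x_q)=\int_0^1(1-x)g(x)\,dx+O\big((\|g\|_\infty+\|g'\|_\infty)\ell/L\big).$$
Since $|P_j'|\le j^2$ and $|P_j''|\le j^4$ on $[-1,1]$, this proves (6).

The kernel $\Gamma$ is bounded. This follows from (5), because if $qq'\le b$ then one of $q,q'$ is at most $\sqrt b$, so that $HH_{b/qq'}\ll H_{b/q}H_{b/q'}$.

The pairs with $p=p'$ or $\max(x_q,x_{q'})>1-L^{-1/4}$ have $\mu\otimes\mu$-mass $o(1)$. The other pairs have mass $O(\ell^2)$, and for them $\Gamma(q,q')=\Gamma_0(x_q,x_{q'})+O(\ell L^{-1/2})$. By (8) and Mertens, the measure
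$$\sum_{q\in\mathcal Q,\ x_q\le1-L^{-1/4}}\mu_q\frac{x_q}{1-x_q}\,\delta_{x_q}$$
converges weakly to Lebesgue measure on $[0,1]$. After multiplication by $(1-x)(1-y)/(xy)$, both $\Gamma_0^2$ and $\Gamma_0(x,y)\psi_i(x)\psi_j(y)$ are bounded and continuous on the open square. Hence
$$\|\Gamma\|_{HS}^2\to\sum\lambda_j^2,\qquad\langle\psi_i,\Gamma\psi_j\rangle_\mu\to\lambda_j\delta_{ij}.$$

It follows that $\|\Gamma-\sum_{j\le j_0}\lambda_j\psi_j\otimes\psi_j\|_{HS}^2\to\sum_{j>j_0}\lambda_j^2$ for each $j_0$. Therefore $\operatorname{tr}\Gamma^{2r}\to\sum_j\lambda_j^{2r}$ for each $r\ge1$. Since eventually $\sum\tau_i^2<0.3$, both parts of (7) follow from (N4). ∎

## 5. Superposing the cycles

Put $U=\Pi e^{B/2}$. This signed measure agrees with $C$ up to degree two. Let
$$\overline U=\sum_{k\ge0}e^{-L}\frac{L^k}{k!}U^k.$$
By (N1) and (7), $U^k$ has a density $D_k$ with respect to $\Pi^k$ of $L^2$ norm at most $2$. In particular $|U^k|_{TV}\le2$.

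**Proposition 8.** *For $\pi$ as in Proposition 5, the law of $X(\pi)$ is $\approx\overline U$.*

*Proof.* The law of $X^0$ is $\Xi=e^{H(C-1)}=\sum_ke^{-H}\frac{H^k}{k!}C^k$.

**Step 1: adding Poisson noise.** A cycle of length $sq\le b$, with $q\in\mathcal Q$, $s\le w$ and $(s,q)=1$, contributes just the unit vector at $q$. By (5), the total intensity of these cycles is at least
$$\frac{H_{\min(w,b/q)}}{2q}\ge J\mu_q,\qquad\text{where }J=H_w/2\asymp\ell.$$
So $\Xi$ is the convolution of $\Pi^J$ with a probability measure. By (N1), (N3) and Lemma 6,
$$|\Xi(C-\Pi)|_{TV}\le\|C\,\Pi^{-1}-1\|_{(J+1)}\ll1/J.$$
Shifting a Poisson variable of mean $H$ by one shows that $|\Xi(C-1)|_{TV}\ll H^{-1/2}$. Hence $|\Xi(\Pi-1)|_{TV}\ll1/J$. With $r=\lfloor\sqrt J\rfloor$ we get $\Xi\approx\Xi\,\Pi^r$.

**Step 2: replacing $C$ by $U$.** The series $\Psi=C\,\Pi^{-1}-e^{B/2}$ has no terms of degree below $3$, and $\|\Psi\|_{(1)}\ll1$. For $i\ge0$ put $t=r+i+1$. By (N1)–(N3) and (7),
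$$|\Pi^rU^i(C-U)|_{TV}\le\|e^{iB/2}\|_{(0.7t)}\,\|\Psi\|_{(0.3t)}\ll t^{-3/2}.$$
Now $C^k-U^k=\sum_{i<k}C^{k-1-i}U^i(C-U)$, and $C$ is a probability measure. So $|\Pi^r(C^k-U^k)|_{TV}\ll r^{-1/2}$ uniformly in $k$. The Poisson laws with means $H$ and $L$ are at distance $o(1)$. Thus $\Xi\approx\Pi^r\overline U$.

**Step 3: absorbing the noise and the long cycles.** For $k\ge L/2$, (N2) and (7) give $|U^k\Phi|_{TV}\le2\|\Phi\|_{(L/7)}$. So $\nu\overline U\approx\overline U$ for any probability measure $\nu$ with $\|\nu-1\|_{(L/7)}\to0$. This applies to $\nu=\Pi^r$, since
$$\|\Pi^r-1\|_{(L/7)}^2=e^{7r^2\mu(1)/L}-1\to0.$$

It remains to treat $Y$. The number of cycles with lengths in $(b,n]$ is Poisson with mean $O(\log\ell)$, so it exceeds $\ell$ with probability $o(1/\ell)$. At a cost of $o(1)$ we may therefore add to $E$ the condition that this number is at most $\ell$. Let $\nu$ be the resulting law of $Y$.

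Given only their number, these lengths are independent. Each is divisible by a given integer $d$ with probability at most $2/d$. Since $\mathbb P(E)\gg1/\ell$, the coefficient of $f^\beta$ in $\nu$ satisfies
$$\mathbb E\prod_q\binom{Y_q}{\beta_q}\ll\ell\prod_q\frac{(2\ell/q)^{\beta_q}}{\beta_q!}.$$
By (2) and (5), $\sum_q1/(q^2\mu_q)\ll\ell$. Hence
$$\|\nu-1\|_{(L/7)}^2\ll\ell^2\Big(\exp\Big(\frac{28\ell^2}L\sum_q\frac1{q^2\mu_q}\Big)-1\Big)\ll\frac{\ell^5}L.$$
By Proposition 5, the law of $X(\pi)$ is $\approx\nu\,\Xi\approx\nu\,\Pi^r\overline U\approx\nu\overline U\approx\overline U$. ∎

**Proposition 9.** *Let $k=k(n)\in[L/2,2L]$ be an integer, let $X$ have law $\Pi^k$, and put*
$$\zeta_j=\frac1{\sqrt k}\Big(\sum_qX_q\psi_j(x_q)-k\mu(\psi_j)\Big).$$
*Then $D_k-\prod_{j\le\ell}g_j(\zeta_j)\to0$ in probability.*

*Proof.* By (6), $\mathbb E\zeta_j^2=1+o(1)$ uniformly for $j\le\ell$. So
$$\mathbb E\,|\log g_j(\zeta_j)|\ll j^{-2}.\tag{9}$$

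Fix $j_0$. The vector $\zeta=(\zeta_1,\dots,\zeta_{j_0})$ converges in law to a standard Gaussian vector $z$, because its cumulants of each order at least $3$ are $O(k^{-1/2})$.

Put $G_0(z)=\prod_{j\le j_0}g_j(z_j)$, and put $h_a(z)=e^{a\cdot z-|a|^2/2}$ for $a\in\mathbb R^{j_0}$. Since $g_j$ is the density of $\mathcal N(0,1+\lambda_j)$ with respect to $\mathcal N(0,1)$,
$$\mathbb E\,h_ah_{a'}=e^{a\cdot a'},\qquad\mathbb E\,G_0h_a=e^{\frac12\sum\lambda_ja_j^2},\qquad\mathbb E\,G_0^2=\prod_{j\le j_0}(1-\lambda_j^2)^{-1/2}.$$

On the Poisson side, put $f_a=k^{-1/2}\sum_ja_j\psi_j$ and $\tilde h_a=e^{-k\mu(f_a)}\prod_q(1+f_a(q))^{X_q}$. By Lemma 7,
$$\mathbb E\,\tilde h_a\tilde h_{a'}=e^{k\mu(f_af_{a'})}\to e^{a\cdot a'},\qquad \mathbb E\,D_k\tilde h_a=e^{kB(f_a)/2}\to e^{\frac12\sum\lambda_ja_j^2},$$
$$\mathbb E\,D_k^2=\|e^{B/2}\|_{(1)}^2\to\prod_{j\ge1}(1-\lambda_j^2)^{-1/2}.$$

Given $\varepsilon>0$, choose $j_0>1/\varepsilon$ so that the finite and infinite products differ by less than $\varepsilon^2$. The $h_a$ span a dense subspace of Gaussian $L^2$, so some finite combination $\sum_as_ah_a$ is within $\varepsilon$ of $G_0$. Expanding the square and comparing the inner products above gives
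$$\limsup_{n\to\infty}\ \mathbb E\Big(D_k-\sum_as_a\tilde h_a\Big)^2\le2\varepsilon^2.$$

We have $\|f_a\|_\infty\ll k^{-1/2}$. Also $\sum_qX_qf_a(q)^2$ has mean $|a|^2+o(1)$ and variance $O(1/k)$. So Taylor expansion of $\log\tilde h_a$ gives $\tilde h_a=h_a(\zeta)+o_P(1)$. Hence $\sum_as_a\tilde h_a-G_0(\zeta)$ converges in law to a variable of $L^2$ norm at most $\varepsilon$.

Finally, (9) shows that $\log G_0(\zeta)$ has $L^1$ norm $O(1)$, and that the factors with $j>j_0$ change the logarithm by $O(\varepsilon)$ in $L^1$. Let $\varepsilon\to0$. ∎

## 6. Proofs of Theorems 1 and 2

Let $k$ be Poisson with mean $L$, so that $k=L+O_P(\sqrt L)$. Estimates conditional on $k$ are uniform for $L/2\le k\le2L$.

**Step 1: the reference measure.** The measure $Q_t$ is the law of $\operatorname{lcm}\{q:\tilde X_q>0\}$, where $q$ runs over all prime powers and the $\tilde X_q$ are independent Poisson variables with means $t\tilde\mu_q$. Here
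$$\tilde\mu_{p^r}=(1-1/p)(1-x_p)_+\,p^{-r}.$$
For $t\asymp L$, the argument for (3) shows that whp the prime powers outside $\mathcal Q$ do not affect this least common multiple.

By (8), $|\mu_p-\tilde\mu_p|\ll\ell/(Lp)$ for primes in $\mathcal Q$, and $|\mu_q-\tilde\mu_q|\ll(\ell+\log q)/(Lq)$ for higher powers. Using (2), we get
$$k\sum_{q\in\mathcal Q}\frac{(\mu_q-\tilde\mu_q)^2}{\tilde\mu_q}\ll\frac{\ell^3}L.$$
By (1), the law of $m=m(X)$ under $\Pi^k$ is $\approx Q_k$.

**Step 2: the density is nearly a function of $m$.** Under $Q_k$, the number $\Lambda\kappa$ is a sum of independent indicators, with mean $k\Lambda+O(1)$ and variance at most $k\Lambda$. So
$$\kappa=k+O_P\big(\sqrt{L/\ell}\big).\tag{10}$$

Under $\Pi^k$, whp every $p>L^3$ has $X_p\le1$ and $X_{p^r}=0$ for $r\ge2$. Let $V$ be the sum of $X_qx_q$ over the powers $q$ of primes $p\le L^3$. Then $\mathbb EV\ll\ell$. Since $|\psi_j(x)|\ll j^2x$, whp
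$$\sum_{p\mid m}\psi_j(x_p)=\sum_qX_q\psi_j(x_q)+O(j^2V)\qquad\text{for all }j.$$
Together with (6) and (10), this gives
$$\max_{j\le\ell}\big|\xi_j(m)-\sqrt{k/L}\,\zeta_j\big|=o_P(1).\tag{11}$$
As $\sum_{j\le\ell}|\lambda_j|\zeta_j^2=O_P(1)$, Proposition 9 and (9) now show that
$$D_k=G(m)+o_P(1),\qquad\log G(m)=O_P(1).$$

Fix $\Omega\ge1$. Truncating $D_k$ to $[-\Omega,\Omega]$ changes it by at most $\mathbb ED_k^2/\Omega\le4/\Omega$ in $L^1$. The truncated variable differs from $\min(G,\Omega)$ by $o(1)$ in $L^1$. So Proposition 8, (3) and Step 1 give
$$\limsup_{n\to\infty}\sum_m\big|p_n(m)-\overline Q(m)\min(G(m),\Omega)\big|\le\frac4\Omega.\tag{12}$$

**Step 3: proof of Theorem 2.** For $0<\delta<1$, (12) gives
$$p_n(\mathcal S_n)\le\Omega\,\overline Q(\mathcal S_n)+4/\Omega+o(1),$$
$$\overline Q(\mathcal S_n)\le\overline Q(G<\delta)+\delta^{-1}\big(p_n(\mathcal S_n)+4/\Omega\big)+o(1).$$
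Let $n\to\infty$, then $\Omega\to\infty$, then $\delta\to0$. Since $\log G=O_P(1)$, Theorem 2 follows.

Now let $\Omega\to\infty$ slowly with $n$, so that the sum in (12) tends to zero. By Theorem 2, $G(\operatorname{ord}\pi_n)\le\Omega$ whp. Markov's inequality then gives
$$p_n(m)=(1+o(1))\,\overline Q(m)\,G(m)\tag{13}$$
uniformly outside a set of $p_n$-measure $o(1)$.

**Step 4: evaluating $\overline Q$.** Given $k$, let $m$ have law $Q_k$. Put $s=\sqrt L\,\ell^{-1/4}$. By (10), $|k-\kappa|\le s$ whp, so the conditional probability of this event given $m$ is $1-o_P(1)$. That is,
$$\overline Q(m)=(1+o_P(1))\sum_{t\in\mathbb Z,\ |t-\kappa|\le s}e^{-L}\frac{L^t}{t!}\,Q_t(m).\tag{14}$$
By Stirling's formula, the Poisson weights in this sum are uniformly $(1+o_P(1))(2\pi L)^{-1/2}e^{-(\kappa-L)^2/2L}$.

Write $m=m_1m_2$, where $m_1$ is composed of the primes up to $L^3$ and $m_2$ of the larger primes. Correspondingly write $Q_t(m)=Q_t^{(1)}(m_1)\,Q_t^{(2)}(m_2)$.

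The powers $q>w$ of primes $p\le L^3$ have total $\tilde\mu$-mass $O(1)$, and whp they determine $m_1$. Since $s=o(\sqrt L)$, (1) gives $Q^{(1)}_{k\pm2s}\approx Q_k^{(1)}$. So the function
$$t\mapsto\log\big(Q_t^{(1)}(m_1)/Q_k^{(1)}(m_1)\big)$$
is $o_P(1)$ at $t=k\pm2s$ and vanishes at $t=k$. It is concave, because each factor of $Q_t$ is log-concave in $t$. It is therefore uniformly $o_P(1)$ for $|t-k|\le2s$.

Whp $m_2$ is squarefree, with $\kappa\Lambda\le2L\ell$ prime factors. In that case, uniformly for $t\asymp L$,
$$Q^{(2)}_t(m_2)=e^{-t\Lambda}\prod_{p\mid m_2}\big(e^{t\alpha_p(1-1/p)}-1\big)=(1+o(1))\,e^{-t\Lambda}\,t^{\kappa\Lambda}\prod_{p\mid m_2}\alpha_p.\tag{15}$$
Since $\Lambda s^3/L^2\to0$, it follows that uniformly for $|t-\kappa|\le s$,
$$Q_t(m)=(1+o_P(1))\,Q_\kappa(m)\,e^{-\Lambda(t-\kappa)^2/2\kappa}.$$
As $s\sqrt{\ell/L}\to\infty$, the last factor sums to $(1+o_P(1))\sqrt{2\pi L/\ell}$. So (14) becomes
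$$\overline Q(m)=(1+o_P(1))\,\ell^{-1/2}e^{-(\kappa-L)^2/2L}\,Q_\kappa(m).$$
By Theorem 2 this also holds in $p_n$-probability. Combined with (13), it proves the asymptotic formula of Theorem 1.

**Step 5: the size of $p_n(m)$.** We again work under $\overline Q$. The sum $\sum_{p\mid m_2}|\log(1-x_p)|$ has mean $O(L)$. So (15) gives
$$\log\big(m_2Q^{(2)}_\kappa(m_2)\big)=\kappa\Lambda(\log\kappa-1)+O_P(L)=(1+o_P(1))L\ell^2.$$
Also $\mathbb E\log m_1\ll L\ell$. Whp $1\ge Q_k^{(1)}(m_1)\ge1/(Lm_1^2)$, because $\sum_{d\ge1}d^{-2}$ converges. Hence $\log\big(m_1Q_\kappa^{(1)}(m_1)\big)=O_P(L\ell)$.

The other factors in the formula have logarithm $O_P(\log\ell)$. Applying Theorem 2 once more completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

Part (a) follows from (3) and Proposition 8, since $\overline U$ does not depend on the coset.

For part (b), put $t_p=\log(n/p)$, and use dashes for the objects attached to $n'$.

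**Suppose $\Delta=o(\sqrt{L/\ell})$.** The Poisson laws with means $L$ and $L'$ are at distance $o(1)$. For $p<n$, passing from $n$ to $n'$ multiplies each $\tilde\mu_{p^r}$ by $1-u_p$, where
$$0\le u_p\le\min(1,2\Delta x_p/t_p).$$
For $k\asymp L$, (1) therefore gives
$$d_{TV}(Q_k,Q_k')^2\ll\sum_{p<n}\frac{t_pu_p^2}p\ll\frac1L+\Delta^2\sum_{p\le n/e}\frac{x_p^2}{p\,t_p}\ll\frac{1+\Delta^2\ell}L\to0.$$
So the two joint laws of $(k,m)$ are at distance $o(1)$.

By (10), $\kappa'-\kappa=o_P(\sqrt L)$. For fixed $j$, replacing $x_p$ by $x_p'$ changes $\sum_{p\mid m}\psi_j(x_p)$ by
$$O_j\Big(\frac\Delta L\sum_{p\mid m}x_p\Big)=O_P(\Delta).$$
Hence $\xi_j'-\xi_j=o_P(1)$. By (9) and (11), the factors with $j>j_0$ contribute $O_P(1/j_0)+o_P(1)$ to each of $\log G$ and $\log G'$. Thus $G'-G=o_P(1)$. Applying (12) to both $n$ and $n'$, and letting $\Omega\to\infty$, gives $p_n\approx p_{n'}$.

**Suppose $\Delta\sqrt{\ell/L}\to\infty$.** Let $\mathcal T$ be the set of primes with $\sqrt L\le t_p<L/2$. Then
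$$\Sigma:=\sum_{p\in\mathcal T}\frac1p\asymp1,\qquad\sum_{p\in\mathcal T}\frac1{p\,t_p}\asymp\frac\ell L.$$
Consider the statistic $S(m)=\sum_{p\in\mathcal T,\ p\mid m}1/t_p$.

Under $Q_k$ with $k=L+O(\sqrt L)$, the events $p\mid m$ for $p\in\mathcal T$ are independent, with probabilities $(1+O(L^{-1/2}))\,t_p/p$. Chebyshev's inequality and Theorem 2 give
$$S(\operatorname{ord}\pi_n)=\Sigma+O_P\big(\sqrt{\ell/L}\big).$$

If $n'<\sqrt n$, then $S(\operatorname{ord}\pi_{n'})=0$ and we are done. Otherwise the same argument applies to $n'$, with probabilities $(1+O(L^{-1/2}))(t_p-\Delta)_+/p$. It gives
$$S(\operatorname{ord}\pi_{n'})=\Sigma-\sum_{p\in\mathcal T}\frac{\min(\Delta,t_p)}{p\,t_p}+O_P\big(\sqrt{\ell/L}\big).$$
The subtracted sum is $\gg\min(\Delta,\sqrt L)\,\ell/L$, and its ratio to $\sqrt{\ell/L}$ tends to infinity. So $S$ distinguishes the two laws with error probability $o(1)$. ∎
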